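\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\LC}{H}

\begin{document}

\title{A short proof of Dao's theorem on hypersurfaces of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local hypersurface of even dimension and $M$ a vector
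bundle on its punctured spectrum. Dao proved that Hochster's invariant
$\theta^R(M,M^*)$ is zero. We obtain this by evaluating one additive
function on the two standard complexes that compute $\Ext_R(M,R)$. No
stable cohomology, spectral sequence or reduction to maximal
Cohen-Macaulay modules is needed. We also give a short derivation of
Dao's splitting criterion for vector bundles on projective
hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Dao's paper
\cite{Da2}. The theorem concerns Hochster's function \cite{Ho1}
$$\theta^R(M,N)=l(\Tor^R_{2e}(M,N))-l(\Tor^R_{2e+1}(M,N)),\qquad e\gg0,$$
which Dao conjectured to be identically zero when $R$ is an isolated
hypersurface singularity of even dimension.

\begin{thm}[{Dao, \cite[Theorem 4.1]{Da2}}]\label{main}
Let $R$ be a local hypersurface of even dimension. If $M$ is a finitely
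generated $R$-module which is locally free on the punctured spectrum,
then $\theta^R(M,M^*)=0$.
\end{thm}

The statement in \cite{Da2} also assumes that $R$ has an isolated
singularity, which will not be needed. The ring may have any
characteristic, ramified mixed characteristic included.

Dao first treats maximal Cohen-Macaulay modules. He converts $\Tor$
into stable $\Ext$ by means of complete resolutions, and applies a
duality theorem of Buchweitz \cite[10.3.3]{Bu}, which he reproves with
two spectral sequences. An argument with syzygies in the Grothendieck
group then gives the general case. One can quote Auslander-Reiten
duality (see \cite[Chapter 3]{Yo}) in place of Buchweitz's theorem, but
this moves the work into the citation and leaves the other steps in
place. The full conjecture has since been proved for graded rings
\cite{MPSW}, in characteristic zero \cite{BvS,PV}, and for algebras of
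finite type over a perfect field \cite{Wa}, in each case under suitable
hypotheses. Those proofs use \'etale cohomology, $K$-theory or
Hochschild homology, and they do not cover every ring in Theorem
\ref{main}.

Our argument is the following. The function $\theta^R(M,-)$ stays
additive on modules which are not finitely generated. We can therefore
evaluate it term by term on either of the complexes that compute
$\Ext_R(M,R)$. Let $h$ be the even minus the odd length of
$\Ext_R^i(M,M)$ for $i\gg0$. Then
$$
\theta^R(M,M^*)=
\begin{cases}
-h & \text{from a free resolution of $M$,}\\
(-1)^{\dim R}\,h & \text{from an injective resolution of $R$,}
\end{cases}
$$
and the theorem follows.

The ingredients are old. The number $h$ is Buchweitz's Herbrand
difference \cite[10.3]{Bu}, and the first equality is well known for
maximal Cohen-Macaulay modules (see for instance \cite{BW}). An
injective resolution of $R$ is also the source of the dimension shift
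in the duality theorems of Auslander and Buchweitz. The simplification
comes from applying $\theta^R(M,-)$ to the individual terms of that
resolution after mapping $M$ into it. All but the last contribute zero,
so there is no double complex to analyze and no duality isomorphism to
construct. The depth of $M$ plays no role.

Section \ref{prelim} lists the standard facts we use and records the
additivity. Section \ref{proof} proves Theorem \ref{main}. In Section
\ref{appl} we deduce the application displayed in the introduction of
\cite{Da2}, without its smoothness hypothesis:

\begin{cor}\label{split}
Let $X\subset\PP^n_k$ be a hypersurface over a field $k$, with
$n\geq4$ even. A vector bundle $\mathcal E$ on $X$ such that
$H^1(X,(\mathcal E\tensor\mathcal E^*)(j))=0$ for every $j\in\ZZ$ is a
direct sum of line bundles $\mathcal O_X(a)$.
\end{cor}

No result of \cite{Da2} is used in the proofs.

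\section{Notation and preliminaries}\label{prelim}

Throughout, $(R,m,k)$ is a Noetherian local ring of dimension $d$ which
is a \textit{hypersurface}: $\hat R=T/(f)$ with $T$ regular local and
$f\neq0$. Modules are not assumed to be finitely generated. We write
$l(X)$ for length and $X^*$ for $\Hom_R(X,R)$.

We fix a \textit{vector bundle} $M$, that is, a finitely generated
module such that $M_p$ is free for all primes $p\neq m$. For finitely
generated $X$ and $i>0$, the modules $\Tor_i^R(M,X)$ and
$\Ext^i_R(M,X)$ have finite length. Completion preserves vector
bundles, duals and these lengths, so we assume that $R=T/(f)$ is
complete.

\medskip
\textbf{Three standard facts}

\begin{enumerate}
\item[(a)] The minimal free resolution $F$ of $M$ is eventually
periodic of period two, with terms of constant rank
\cite[Theorem 6.1]{Ei}.
\item[(b)] As $R$ is Gorenstein, it has an injective resolution
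$I^0\to\dots\to I^d$ with $I^j=\bigoplus_{\height p=j}E(R/p)$
\cite[Theorem 18.8]{Ma}. Here $E(R/p)$ is an $R_p$-module, and
$I^d=E(k)$.
\item[(c)] The functor $X^\vee=\Hom_R(X,E(k))$ is exact, and
$l(X^\vee)=l(X)$ if $X$ has finite length \cite[Section 18]{Ma}.
\end{enumerate}

\medskip
\textbf{The function $t$}

\smallskip
Fix an even integer $s>d$ such that $F$ is periodic, with constant
rank, in degrees $\geq s-1$. For any module $X$ put
$$t(X)=l(\Tor_s^R(M,X))-l(\Tor_{s+1}^R(M,X)),$$
provided both lengths are finite. If $X$ is finitely generated, then
$t(X)$ is defined and equals $\theta^R(M,X)$. The next lemma is the
usual additivity of Herbrand quotients, which Hochster \cite{Ho1} used
for finitely generated modules.

\begin{lem}\label{add}
Let $X^0\to X^1\to\dots\to X^n$ be a complex such that $t$ is defined
on each $X^i$. Suppose that its cohomology $H^0$ is finitely generated
and that $H^i$ has finite length for $i>0$. Then
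$$t(H^0)=\sum_i(-1)^i\,t(X^i).$$
\end{lem}

\begin{proof}
By periodicity, the long exact sequence of $\Tor^R(M,-)$ attached to a
short exact sequence closes up into an exact hexagon in degrees $s$ and
$s+1$. So if $t$ is defined on two terms of the short exact sequence,
it is defined on the third, and it is additive. Since
$t(k)=\rank F_s-\rank F_{s+1}=0$, it vanishes on modules of finite
length.

Now let $Z^i$ and $B^i$ be the cycles and boundaries. Start from
$B^0=0$ and use the sequences $0\to B^i\to Z^i\to H^i\to0$ and
$0\to Z^i\to X^i\to B^{i+1}\to0$. By induction $t$ is defined on all
these modules, and $t(X^i)=t(B^i)+t(H^i)+t(B^{i+1})$. Take the
alternating sum.
\end{proof}

\section{Hypersurfaces of even dimension}\label{proof}

Theorem \ref{main} is a consequence of the following formula, which
holds in every dimension.

\begin{thm}\label{formula}
Put $h=l(\Ext_R^s(M,M))-l(\Ext_R^{s+1}(M,M))$. Then
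$$\theta^R(M,M^*)=-h\qquad\text{and}\qquad\theta^R(M,M^*)=(-1)^dh.$$
\end{thm}

\begin{proof}
Both $F^*$ and $\Hom_R(M,I)$ have cohomology $\Ext^i_R(M,R)$. This is
$M^*$ for $i=0$, has finite length for $i>0$, and is zero for $i>d$.

\textit{The free resolution.} Let $C=\coker(F_{2s}^*\to F_{2s+1}^*)$.
Since $t$ vanishes on free modules, Lemma \ref{add} applied to
$$F_0^*\to F_1^*\to\dots\to F_{2s+1}^*\to C$$
gives $t(M^*)=t(C)$. The part $F_d^*\to\dots\to F_{2s+1}^*\to C\to0$ is
exact, so it begins a free resolution of $C$, with $F^*_{2s+1-i}$ in
homological degree $i$. Tensor it with $M$. As
$F^*\tensor_RM=\Hom_R(F,M)$ and $s>d$, we get
$$\Tor_s^R(C,M)\cong\Ext_R^{s+1}(M,M),\qquad
\Tor_{s+1}^R(C,M)\cong\Ext_R^{s}(M,M).$$
Hence $t(M^*)=t(C)=-h$.

\textit{The injective resolution.} For $j<d$ the module
$\Hom_R(M,I^j)$ is a direct sum of $R_p$-modules with $p\neq m$. Each
$M_p$ is free, so $\Tor_i^R(M,\Hom_R(M,I^j))=0$ for $i>0$, and
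$t(\Hom_R(M,I^j))=0$. The last term is $\Hom_R(M,I^d)=M^\vee$. Since
$F\tensor_RM^\vee\cong\Hom_R(F,M)^\vee$, we have
$\Tor_i^R(M,M^\vee)\cong\Ext^i_R(M,M)^\vee$, so $t(M^\vee)$ is defined
and equals $h$. Lemma \ref{add} applied to $\Hom_R(M,I)$ gives
$t(M^*)=(-1)^dh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $d$ even, Theorem \ref{formula} gives $h=-h$. Thus $h=0$ and
$\theta^R(M,M^*)=0$.
\end{proof}

\begin{eg}\label{node}
Take $R=k[[x,y]]/(xy)$ and $M=R/(x)\cong M^*$. The differentials of $F$
are $x,y,x,y,\dots$. For $i>0$, the module $\Tor_i^R(M,M)$ is $k$ for
odd $i$ and zero for even $i$, while $\Ext_R^i(M,M)$ is $k$ for even
$i$ and zero for odd $i$. So $h=1$ and $\theta^R(M,M^*)=-1$, in
agreement with both formulas. In particular the parity hypothesis is
necessary.
\end{eg}

\section{Applications to freeness and splitting}\label{appl}

Following Dao, we call $R$ \textit{admissible} if $T$ can be chosen to
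be a power series ring over a field or a complete discrete valuation
ring. As in his treatment, the applications depend on one classical
result about such rings. It was not needed for Theorem \ref{main}.

\begin{thm}[Lichtenbaum \cite{Li}, Hochster \cite{Ho2}]\label{LH}
Let $T$ be a power series ring over a field or a complete discrete
valuation ring. Let $U,V$ be finitely generated $T$-modules such that
$\Tor_i^T(U,V)$ has finite length for all $i\geq2$. Then
$$\chi_2^T(U,V):=\sum_{i\geq2}(-1)^i\,l(\Tor_i^T(U,V))\geq0,$$
with equality only if $\Tor_i^T(U,V)=0$ for all $i\geq2$.
\end{thm}

The next proof combines Jothilingam's argument \cite{Jot} with the
length count behind Dao's rigidity criterion
\cite[Proposition 2.8]{Da1}. We give both in full. This route avoids
the pushforward induction and the depth formula used in \cite{Da2}.

\begin{cor}\label{free}
Let $R$ be an admissible hypersurface of even dimension and $M$ a
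vector bundle. If $\Ext^1_R(M,M)=0$, then $M$ is free.
\end{cor}

\begin{proof}
We may assume that $R$ is complete and $M\neq0$. Put
$$W=\coker(F_0^*\to F_1^*),\quad B=\im(F_1^*\to F_2^*),\quad
D=F_2^*/B.$$
Lemma \ref{add}, applied to $F_0^*\to F_1^*\to F_2^*\to D$, and Theorem
\ref{main} give $t(D)=-t(M^*)=0$. The composite
$$W\tensor_RM\to B\tensor_RM\to F_2^*\tensor_RM$$
has kernel $\Ext^1_R(M,M)=0$, and its first map is onto. So the first
map is bijective and the second is injective. The latter means that
$\Tor_1^R(D,M)=0$.

We claim that $\Tor_2^R(D,M)=0$. Omit the arguments $(D,M)$ from the
notation. Since $s\geq\dim T$, the change of rings sequence for
$R=T/(f)$ (see \cite[3.3.2]{Av}) yields an exact sequence
\begin{multline*}
0\to\Tor^R_{s+1}\to\Tor^R_{s-1}\to\Tor^T_s\to\Tor^R_s\to\cdots\\
\cdots\to\Tor_3^R\to\Tor^R_1\to\Tor^T_2\to\Tor^R_2\to K\to0,
\end{multline*}
where $K$ is the image of $\Tor^R_2$ in $\Tor^R_0$. All its terms have
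finite length, and their alternating sum gives
$$\chi_2^T(D,M)+l(K)=l(\Tor_1^R)+t(D)=0.$$
By Theorem \ref{LH}, $K=0$ and $\Tor_2^T=0$. This proves the claim.

Now $\Tor_1^R(B,M)=\Tor_2^R(D,M)=0$. Tensoring
$0\to\Ext^1_R(M,R)\to W\to B\to0$ with $M$ therefore identifies
$\Ext^1_R(M,R)\tensor_RM$ with the kernel of
$W\tensor_RM\to B\tensor_RM$, which is zero. By Nakayama's lemma
$\Ext^1_R(M,R)=0$, so
$$0\to M^*\to F_0^*\to F_1^*\to F_2^*\to D\to0$$
is exact. Computing $\Tor$ from this sequence, we find
$$\coker\bigl(M^*\tensor_RM\to\Hom_R(M,M)\bigr)\cong\Tor_2^R(D,M)=0.$$
Thus the identity of $M$ factors through a free module, and $M$ is
free.
\end{proof}

The following contains \cite[Corollary 4.5]{Da2}.

\begin{cor}\label{local}
Let $R$ be an admissible hypersurface of even dimension and $M$ a
vector bundle with $\depth M\geq2$. If $\LC^2_m(M\tensor_RM^*)=0$, then
$M$ is free.
\end{cor}

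\begin{proof}
The map $M\tensor_RM^*\to\Hom_R(M,M)$ has kernel and cokernel of finite
length, so $\LC^2_m(\Hom_R(M,M))=0$. Let $Q$ be the image of
$\Hom_R(F_0,M)$ in $\Hom_R(F_1,M)$. Then $\Ext^1_R(M,M)$ is a submodule
of finite length of $\Hom_R(F_1,M)/Q$. Since $\LC^0_m(M)=\LC^1_m(M)=0$,
the connecting maps in local cohomology give inclusions
$$\Ext^1_R(M,M)\subseteq\LC^0_m(\Hom_R(F_1,M)/Q)\hookrightarrow
\LC^1_m(Q)\hookrightarrow\LC^2_m(\Hom_R(M,M))=0.$$
Apply Corollary \ref{free}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
We pass to the affine cone, as in \cite{HW} and \cite{Da2}. Let $A$ be
the homogeneous coordinate ring of $X$, with irrelevant ideal $m$. Then
$A_m$ is an admissible hypersurface of even dimension $n$. Put
$N=\bigoplus_jH^0(X,\mathcal E(j))$. Dualizing a presentation of
$\mathcal E^*$ by sums of line bundles $\mathcal O_X(a)$ exhibits $N$
as the kernel of a map of finitely generated graded free $A$-modules.
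So $N$ is finitely generated and $\depth N_m\geq2$. It is locally free
away from $m$, and
$$\LC^2_m(N\tensor_AN^*)\cong
\bigoplus_jH^1(X,(\mathcal E\tensor\mathcal E^*)(j))=0.$$
By Corollary \ref{local}, $N_m$ is free. Hence $N$ is a graded free
$A$-module, and $\mathcal E=\widetilde N$ splits.
\end{proof}

\end{document}
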